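\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\relint}{\operatorname{rel.int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Bifurcation values of polynomial functions and logarithmic gradients}
\author{Claude}
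\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Takeuchi's theorem on the bifurcation values
of polynomials that are non-degenerate at infinity, and we remove two
of its hypotheses. In place of perverse sheaves, we count the points in
the fibers of a logarithmic gradient map. We also show that the
companion statement for three variables is false as stated, and we
determine exactly when its conclusion holds.
\end{abstract}

\section{Introduction}\label{sec:1}

A polynomial function $f\colon\CC^n\to\CC$ is a $C^\infty$ locally
trivial fibration away from finitely many values. The values that have
to be removed form its \emph{bifurcation set} $B_f$. This set contains
the set $f(\Sing f)$ of critical values, but it can be larger because
$f$ is not proper; see \cite{Broughton}, \cite{H-L}, \cite{P} and
\cite{S-T}. We are concerned with detecting the additional values from
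the monomials of $f=\sum_v a_vx^v$.

Let $\Gamma=\Gamma_\infty(f)\subset\RR^n_+=\RR^n_{\geq0}$ be the convex
hull of the origin and the exponents $v$ with $a_v\neq0$. For a face
$\gamma$ of $\Gamma$, regard $f_\gamma=\sum_{v\in\gamma}a_vx^v$ as a
function on $T=(\CC^*)^n$. Following Kouchnirenko \cite{K}, we call $f$
\emph{non-degenerate at infinity} if $f_\gamma$ and $df_\gamma$ have no
common zero in $T$ whenever $0\notin\gamma$. Our standing assumptions
are that $f$ is non-degenerate at infinity and that $\dim\Gamma=n$.
A face $\gamma$ containing the origin has the dual cone
\begin{equation}
\sigma(\gamma)=\{u\in\RR^n \mid \langle u,\cdot\rangle\geq0
\text{ on }\Gamma,\ \langle u,\cdot\rangle=0\text{ on }\gamma\}.
\end{equation}

\begin{definition}[\cite{T-T}]
A face $\gamma$ of positive dimension containing the origin is called
\emph{atypical} if $\sigma(\gamma)\not\subset\RR^n_+$.
\end{definition}

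Write $K_\gamma$ for the set of critical values of
$f_\gamma\colon T\to\CC$, and put
\begin{equation}
K_f=f(\Sing f)\cup\{f(0)\}\cup\bigcup_{\gamma\text{ atypical}}K_\gamma .
\end{equation}
N\'emethi and Zaharia \cite{N-Z} showed that $B_f\subset K_f$, and the
problem is to decide which elements of $K_f$ belong to $B_f$. Let
$\chi_c(t)$ be the Euler characteristic with compact support of
$f^{-1}(t)$, and for $b\in\CC$ set
\begin{equation}
E_f(b)=(-1)^{n-1}\{\chi_c(b+\e)-\chi_c(b)\}\qquad(0<\e\ll1).
\end{equation}
If $E_f(b)\neq0$, the fibers near $b$ are not all homeomorphic, so
$b\in B_f$. Zaharia \cite{Zaharia} treated values coming from faces of
dimension $n-1$, and Takeuchi \cite{Tak} extended his result to faces
of lower dimension. Our main purpose is a short proof of Takeuchi's
theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $b\in K_f\setminus[f(\Sing f)\cup\{f(0)\}]$. Assume that
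$\relint(\gamma)\subset\Int(\RR^n_+)$ for every atypical face $\gamma$
with $b\in K_\gamma$. Then $E_f(b)>0$, and hence $b\in B_f$.
\end{theorem}

\begin{corollary}
If $\Gamma\setminus\{0\}\subset\Int(\RR^n_+)$, then
$B_f\setminus\{f(0)\}=K_f\setminus\{f(0)\}$.
\end{corollary}

In \cite[Theorem 1.6]{Tak} (we use the numbering of the arXiv version),
Theorem \ref{thm:main} is proved under two further hypotheses. The
first is that $f$ has \emph{isolated singularities at infinity} over
$b$: for each atypical $\gamma$, the hypersurface $f_\gamma=b$ has
isolated singularities in the torus $T_\gamma$ of Section \ref{sec:3}.
We shall see that this is automatic. The second is that some atypical
$\gamma$ with $b\in K_\gamma$ is \emph{relatively simple}, which means
that $\sigma(\gamma)$ is simplicial or has dimension at most $3$. We
do not need it.

For $n=3$, \cite[Theorem 1.4]{Tak} asserts that $b\in B_f$ even without
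the hypothesis on $\relint(\gamma)$. This assertion is false. The
polynomial
\begin{equation}\label{eq:ex}
f=y+xz-2yz+y^2z^2
\end{equation}
satisfies its hypotheses with $b=-1$, and yet $B_f=\emptyset$ (Example
\ref{ex}). What is true is the following.

\begin{theorem}\label{thm:three}
Let $n=3$ and $b\notin f(\Sing f)\cup\{f(0)\}$. Then $E_f(b)\geq0$, and
$b\in B_f$ if and only if $E_f(b)>0$. These conditions hold if
$b\in K_\gamma$ for an atypical face $\gamma$ that lies either on a
coordinate axis or in no coordinate plane.
\end{theorem}

Theorem \ref{thm:exact} also settles the remaining faces, by an
explicit local criterion.

The proof in \cite{Tak} builds a toric compactification of $\CC^n$,
blows it up to remove the indeterminacy of $f$, pushes vanishing cycles
down to a singular affine toric variety $X$, and obtains positivity
from perverse sheaves and the intersection cohomology of toric
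varieties. Of these ingredients we keep only $X$. By a general theorem
of Huh \cite{Huh}, the Euler characteristic of $T\setminus f^{-1}(t)$
is, up to sign, the degree of the map
$(x_i\partial_if/(f-t))_{1\leq i\leq n}$. One computation along an arc
shows that this map, extended to $X\setminus f^{-1}(t)$, is proper over
a neighborhood of the origin. Its degree can therefore be read off from
the fiber over the origin, which consists of the critical points of the
functions $f_\gamma$ with value different from $t$. When $t$ reaches a
critical value, the corresponding points drop out of the count, and
this produces the jump.

Several of these ideas have earlier sources. The ideal generated by the
$x_i\partial_if$ in a semigroup ring, its finite codimension, and
alternating sums over coordinate subspaces go back to Kouchnirenko
\cite{K}; see also \cite{A-S}. Oka \cite{Oka} studied Milnor numbers by
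perturbing the equations $x_i\partial_if=0$. Testing non-degeneracy on
an arc is the method of \cite{N-Z}, and curves approaching the values
in $K_\gamma$ are constructed in \cite{T-G} for the study of asymptotic
critical values. The results closest to our count are those of Esterov
\cite[Theorem 1.1]{E} and Am\'endola et al.\ \cite{ABB}. They show that
degeneracy of a hypersurface in a torus is detected by its Euler
characteristic, respectively by the number of critical points in Huh's
theorem. We do not use these results. To pass from the torus to
$\CC^n$ we need an exact local formula, since the contributions of the
coordinate subspaces have alternating signs.

\section{Review on degrees and Euler characteristics}\label{sec:2}

This section contains the two general facts on which the proof rests.
We write $\chi$ for the Euler characteristic with compact support. On
complex algebraic varieties it is additive and agrees with the ordinary
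Euler characteristic. The \emph{degree} of a morphism from an
$n$-dimensional variety to $\CC^n$ is the number of points in a general
fiber, which may be zero.

The first fact is a special case of \cite[Theorem 1]{Huh}; see also
\cite{F-K}. We recall Huh's argument, in which Newton polyhedra play no
role.

\begin{proposition}\label{prop:huh}
Let $g\neq0$ be any Laurent polynomial and $U=T\setminus g^{-1}(0)$.
Then the map $(x_1\partial_1g/g,\dots,x_n\partial_ng/g)\colon U\to\CC^n$
has degree $(-1)^n\chi(U)$.
\end{proposition}

\begin{proof}
The fiber over $u$ is the zero set of
$\omega_u=d\log g-\sum_iu_i\,d\log x_i$, and for general $u$ these
zeros are simple. Take any smooth compactification $V$ of $U$, with
simple normal crossing boundary $D$, on which $x_1,\dots,x_n,g$ extend
to maps to $\PP^1$. These functions embed $U$ as a closed subset of
$(\CC^*)^{n+1}$, so along each component of $D$ one of them has a zero
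or a pole. For general $u$ all residues of $\omega_u$ are therefore
non-zero, and the section $\omega_u$ of $\Omega^1_V(\log D)$ vanishes
nowhere on $D$. Its number of zeros is
$\int_Vc_n(\Omega^1_V(\log D))$, which equals $(-1)^n\chi(U)$ by the
logarithmic Poincar\'e--Hopf formula.
\end{proof}

The second fact is the conservation of number.

\begin{lemma}\label{lem:number}
Let $Y$ be an irreducible Cohen--Macaulay affine variety of dimension
$n$, and let $\Psi\colon Y\to\CC^n$ be a morphism. Suppose that
$\Psi^{-1}(B)$ is relatively compact in $Y$ for some open ball $B$
centered at $0$. Then $\Psi^{-1}(0)$ is finite, and the restriction of
$\Psi$ to any dense Zariski open subset $U\subset Y$ has degree
\begin{equation}
\sum_{p\in\Psi^{-1}(0)}\dim_\CC\OO_{Y,p}/(\Psi_1,\dots,\Psi_n).
\end{equation}
\end{lemma}

\begin{proof}
Over $B$ the map is proper. Its fibers there are compact affine
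varieties, hence finite. A finite map from a Cohen--Macaulay space to a
manifold of the same dimension is flat \cite[Theorem 23.1]{Mat}, so all
fibers over $B$ have the same length. A general fiber is reduced, and
it lies in $U$ because $\dim(Y\setminus U)<n$.
\end{proof}

We shall apply this lemma to open subsets of
$\Spec\CC[C\cap\ZZ^n]$, where $C$ is a rational polyhedral cone. Such
varieties are Cohen--Macaulay by Hochster's theorem \cite{Hochster}.

\section{A partial compactification of the torus}\label{sec:3}

In this section we compute the Euler characteristic of
$T\setminus f^{-1}(t)$ for every $t\in\CC$. Let $\Cone(\Gamma)$ be the
cone generated by $\Gamma$, and set
\begin{equation}
S=\Cone(\Gamma)\cap\ZZ^n,\qquad X=\Spec\CC[S].
\end{equation}
We use the following standard description of $X$ (see \cite{Fulton}).
It contains $T$ as a dense open subset. It is the disjoint union of the
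tori $T_\gamma=\Spec\CC[L_\gamma\cap\ZZ^n]$, where $\gamma$ runs over
the faces of $\Gamma$ containing $0$ and $L_\gamma$ is the linear span
of $\gamma$. A monomial $x^v$ with $v\in S$ restricts on $T_\gamma$ to
$x^v$ if $v\in L_\gamma$, and to zero otherwise. Inverting a monomial
whose exponent lies in the relative interior of $\Cone(\gamma)$ gives
the open neighborhood
\begin{equation}\label{eq:chart}
X_\gamma=\Spec\CC[\sigma(\gamma)^\vee\cap\ZZ^n]
\end{equation}
of $T_\gamma$, where $\sigma(\gamma)^\vee$ is the cone dual to
$\sigma(\gamma)$.

The functions $f$ and $\theta_i=x_i\partial_if$ belong to $\CC[S]$. Put
$\theta=(\theta_1,\dots,\theta_n)$, let $J\subset\CC[S]$ be the ideal
generated by the $\theta_i$, and let $Z\subset X$ be its zero set. On
$T_\gamma$ the function $f$ restricts to $f_\gamma$, and $J$ restricts
to the Jacobian ideal of $f_\gamma$. Since $T\to T_\gamma$ is a
surjective submersion, we obtain
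\begin{equation}\label{eq:Z}
Z\cap T_\gamma=\Sing(f_\gamma\colon T_\gamma\to\CC),\qquad
f(Z\cap T_\gamma)=K_\gamma .
\end{equation}
For $t\in\CC$ consider the morphism
\begin{equation}
\Psi_t=\frac{\theta}{f-t}\colon\ Y_t=X\setminus f^{-1}(t)\longrightarrow\CC^n .
\end{equation}
The next lemma is the only place where non-degeneracy enters.

\begin{lemma}\label{lem:proper}
For every $t\in\CC$ there is $\delta>0$ such that
$\{p\in Y_t\mid|\Psi_t(p)|<\delta\}$ is relatively compact in $Y_t$.
\end{lemma}

\begin{proof}
Embed $Y_t$ as a closed subvariety of $\CC^N$ by $1/(f-t)$ and finitely
many monomials $x^v$ with $v\in S$. Suppose that the lemma fails. As
$U=T\setminus f^{-1}(t)$ is dense in $Y_t$, the closure of the graph of
$\Psi_t|_U$ in $\PP^N\times\CC^n$ contains a point $(q,0)$ with
$q\notin\CC^N$. Take an irreducible curve in this closure that passes
through $(q,0)$ and meets the graph. A branch of it gives an arc
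\begin{equation}
x(s)\in U,\qquad x_i(s)=c_is^{w_i}(1+O(s))\qquad(c\in T,\ w\in\ZZ^n),
\end{equation}
meromorphic at $s=0$, which is unbounded in $\CC^N$ and satisfies
$\Psi_t(x(s))\to0$ as $s\to0$.

Let $d\leq0$ be the minimum of $\langle w,\cdot\rangle$ on $\Gamma$,
and let $\gamma$ be the face where it is attained. Along the arc,
\begin{equation}
f-t=O(s^d),\qquad
\theta_i=(x_i\partial_if_\gamma)(c)\,s^d+O(s^{d+1}).
\end{equation}
Since $\Psi_t\to0$, all the $x_i\partial_if_\gamma$ vanish at $c$. If
$d<0$, then $0\notin\gamma$, and Euler's identity
$d\cdot f_\gamma=\sum_iw_ix_i\partial_if_\gamma$ gives $f_\gamma(c)=0$.
This contradicts non-degeneracy. Hence $d=0$, and every $x^v$ with
$v\in S$ is bounded along the arc. Moreover, the order of $f(x(s))-t$
at $s=0$ is
\begin{equation}
\lim_{s\to0}\,s\frac{d}{ds}\log\bigl(f(x(s))-t\bigr)
=\lim_{s\to0}\sum_{i=1}^n\frac{\theta_i(x(s))}{f(x(s))-t}\cdot
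\frac{s\,x_i'(s)}{x_i(s)}=0 .
\end{equation}
So $1/(f-t)$ is bounded as well. The arc is then bounded in $\CC^N$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:torus}
The set $Z$ is finite, and for every $t\in\CC$ we have
\begin{equation}
\chi(T\setminus f^{-1}(t))=(-1)^n\sum_{p\in Z,\ f(p)\neq t}
\dim_\CC\OO_{X,p}/J\OO_{X,p}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\Psi_t^{-1}(0)=Z\cap Y_t$, and the components of $\Psi_t$
generate $J$ on $Y_t$. By Lemmas \ref{lem:number} and \ref{lem:proper},
$Z\cap Y_t$ is finite and the sum above is the degree of $\Psi_t$ on
$T\setminus f^{-1}(t)$. Now apply Proposition \ref{prop:huh} to
$g=f-t$. Finally, $Z$ is finite because $X=Y_0\cup Y_1$.
\end{proof}

In view of \eqref{eq:Z}, this shows in particular that $f$ always has
isolated singularities at infinity.

\section{Jumps of Euler characteristics and bifurcation sets}\label{sec:4}

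We now add up the contributions of the coordinate tori. For
$I\subset\{1,\dots,n\}$ let $T^I\subset\CC^n$ be the torus on which
exactly the coordinates $x_i$ with $i\in I$ vanish. Let $f^I$ be the
polynomial obtained from $f$ by setting these coordinates to zero. Then
\begin{equation}
\Gamma^I:=\Gamma_\infty(f^I)=\Gamma\cap\{v_i=0\ (i\in I)\}
\end{equation}
is a face of $\Gamma$, so $f^I$ is non-degenerate at infinity. Call $I$
\emph{full} if $\dim\Gamma^I=n-|I|$.

Let $\pp_I\subset\CC[S]$ be the ideal spanned by the monomials $x^v$
with $v_i>0$ for some $i\in I$. We write $\pp_i=\pp_{\{i\}}$, so that
$\pp_I=\sum_{i\in I}\pp_i$. The ideal $\pp_I$ defines the subvariety
$X^I=\Spec\CC[\Cone(\Gamma^I)\cap\ZZ^n]$ of $X$, of dimension
$\dim\Gamma^I$. On $X^I$ the function $\theta_i$ vanishes if $i\in I$,
and equals $x_i\partial_if^I$ otherwise. For $p\in Z$ define
\begin{equation}
m_I(p)=\begin{cases}
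\dim_\CC\OO_{X,p}/(J+\pp_I)\OO_{X,p}&(I\text{ full}),\\
0&(\text{otherwise}),
\end{cases}
\qquad
\nu(p)=\sum_I(-1)^{|I|}m_I(p).
\end{equation}
If $p\in T_\gamma$, put $I(p)=\{i\mid\gamma\subset\{v_i=0\}\}$. Then
$p\in X^I$ if and only if $I\subset I(p)$, so only the subsets of
$I(p)$ contribute to $\nu(p)$.

\begin{proposition}\label{prop:jump}
For every $b\in\CC$ we have $E_f(b)=\sum_{p\in Z,\ f(p)=b}\nu(p)$.
\end{proposition}

\begin{proof}
For all $I$ and $t$ we claim that
\begin{equation}
\chi(T^I\setminus f^{-1}(t))=(-1)^{n-|I|}\sum_{p\in Z,\ f(p)\neq t}m_I(p).
\end{equation}
If $I$ is full, this is Proposition \ref{prop:torus} for $f^I$ (the
case where $T^I$ is a point being trivial). If $I$ is not full, then
$f^I$ is invariant under a one-dimensional subtorus of $T^I$. In this
case $T^I\setminus f^{-1}(t)$ has a direct factor $\CC^*$, and both
sides vanish. Summing over $I$, we get
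\begin{equation}
1-\chi_c(t)=(-1)^n\sum_{p\in Z,\ f(p)\neq t}\nu(p).
\end{equation}
It remains to compare $t=b$ with $t=b+\e\notin f(Z)$.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $p\in Z\cap T_\gamma$. If $\sigma(\gamma)\subset\RR^n_+$ and
$f(p)\notin f(\Sing f)$, then $\nu(p)=0$.
\end{lemma}

\begin{proof}
The cone $\sigma(\gamma)=\sigma(\gamma)\cap\RR^n_+$ is generated by the
unit vectors $e_i$ with $i\in I(p)$. By \eqref{eq:chart},
\begin{equation}
X_\gamma=\{x\in\CC^n\mid x_j\neq0\text{ for }j\notin I(p)\}.
\end{equation}
On this chart $\pp_i=(x_i)$ for $i\in I(p)$. In particular, every
subset of $I(p)$ is full. Since $p$ is not a critical point of $f$, we
have $\partial_if(p)\neq0$ for some $i$. As $\theta_i(p)=0$, this
forces $x_i(p)=0$, so $i\in I(p)$ and $\theta_i$ generates $\pp_i$ at
$p$. Therefore $m_I(p)=m_{I\cup\{i\}}(p)$ for all
$I\subset I(p)\setminus\{i\}$, and the terms of $\nu(p)$ cancel in
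pairs.
\end{proof}

We can now prove Theorem \ref{thm:main}, together with a lower bound.

\begin{theorem}\label{thm:bound}
Under the hypotheses of Theorem \ref{thm:main}, we have
\begin{equation}
E_f(b)\ \geq\ \sum_{\gamma\text{ atypical}}\ \
\sum_{p\in Z\cap T_\gamma,\ f(p)=b}\mu(f_\gamma,p)\ >\ 0,
\end{equation}
where $\mu(f_\gamma,p)$ is the Milnor number of
$f_\gamma\colon T_\gamma\to\CC$ at $p$.
\end{theorem}

\begin{proof}
Let $p\in Z\cap T_\gamma$ with $f(p)=b$. Since $b\neq f(0)$, we have
$\gamma\neq\{0\}$. If $\gamma$ is not atypical, then $\nu(p)=0$ by
Lemma \ref{lem:cancel}. If $\gamma$ is atypical, then $b\in K_\gamma$
by \eqref{eq:Z}, and the hypothesis gives $I(p)=\emptyset$. Hence
\begin{equation}
\nu(p)=\dim_\CC\OO_{X,p}/J\OO_{X,p}\geq\mu(f_\gamma,p)\geq1,
\end{equation}
because the Milnor algebra of $f_\gamma$ at $p$ is a quotient of
$\OO_{X,p}/J\OO_{X,p}$. As $b\in K_\gamma$ for some atypical $\gamma$,
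there is at least one point of this second kind. The theorem follows
from Proposition \ref{prop:jump}.
\end{proof}

The rest of the paper concerns three variables and is not needed for
Theorem \ref{thm:main}. The cancellation in Lemma \ref{lem:cancel} can
also take place on an atypical face, as the polynomial \eqref{eq:ex}
shows.

\begin{example}\label{ex}
Let $f=y+xz-2yz+y^2z^2$. Then $\Gamma$ is the tetrahedron with vertices
$0$, $(0,1,0)$, $(1,0,1)$ and $(0,2,2)$. If $0\notin\gamma$, the
exponents of $f_\gamma$ are linearly independent, so $f$ is
non-degenerate at infinity. By Proposition \ref{prop:torus} it has
isolated singularities at infinity. The edge $\gamma$ from $0$ to
$(0,2,2)$ is atypical, because $(1,1,-1)\in\sigma(\gamma)$. The
function $f_\gamma=(yz-1)^2-1$ has the critical value $-1\neq f(0)$.
On the other hand,
\begin{equation}
f=y+zx',\qquad x'=x-2y+y^2z ,
\end{equation}
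so $(x',f,z)$ is a polynomial automorphism of $\CC^3$. Thus
$\Sing f=\emptyset$ and $B_f=\emptyset$, although
$-1\in K_f\setminus\{f(0)\}$.

This contradicts \cite[Theorems 1.4, 4.4 and 4.5]{Tak}. In the proof of
Theorem 4.4 there, the vanishing cycles of $f$ on a smooth toric
surface $Y_{\{2\}}$ are taken to be non-zero, but $f$ need not be
singular on that surface. In our example $X\simeq\CC^3$ has coordinates
$y$, $w=xz$ and $r=yz$. The surface is $\{y=0\}$, and $f$ restricts to
the submersion $w-2r+r^2$ on it.
\end{example}

\begin{definition}
Let $\gamma$ be atypical. A point $p\in Z\cap T_\gamma$ is called
\emph{removable} if $I(p)$ consists of a single index $i$ and
$\theta_i$ generates $\pp_i\OO_{X,p}$.
\end{definition}

In Example \ref{ex} we have $\pp_1=(w)$ and $\theta_1=w$, so the
critical point of $f_\gamma$ is removable. The following result shows
that removable points account for all exceptions. It contains Theorem
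\ref{thm:three}.

\begin{theorem}\label{thm:exact}
Let $n=3$ and $b\notin f(\Sing f)\cup\{f(0)\}$. Then $E_f(b)\geq0$, and
the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $E_f(b)>0$.
\item[\rm(ii)] $b\in B_f$.
\item[\rm(iii)] For some atypical face $\gamma$ there is a
non-removable point $p\in Z\cap T_\gamma$ with $f(p)=b$.
\end{enumerate}
\end{theorem}

\begin{proof}
We already know that (i) implies (ii). To prove that $E_f(b)\geq0$ and
that (iii) implies (i), let $\gamma$ be atypical and
$p\in Z\cap T_\gamma$. By Proposition \ref{prop:jump} and Lemma
\ref{lem:cancel}, it suffices to show that $\nu(p)\geq0$, with equality
only if $p$ is removable. We omit $p$ from the notation $m_I(p)$. Note
that $m_\emptyset\geq1$ and $m_\emptyset\geq m_I$ for all $I$. Up to
permuting the coordinates there are three cases.

If $I(p)=\emptyset$, then $\nu(p)=m_\emptyset>0$.

If $I(p)=\{1,2\}$, then $\gamma=\Gamma^{\{1,2\}}$ is an edge and
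$m_{\{1,2\}}\geq1$. The sets $\{1\}$ and $\{2\}$ are not both full.
Otherwise $\Gamma^{\{1\}}$ and $\Gamma^{\{2\}}$ would be the two facets
containing $\gamma$, and $\sigma(\gamma)$ would be generated by $e_1$
and $e_2$. So we may assume $m_{\{2\}}=0$, and then
$\nu(p)=(m_\emptyset-m_{\{1\}})+m_{\{1,2\}}>0$.

If $I(p)=\{1\}$, then $\nu(p)=m_\emptyset-m_{\{1\}}\geq0$. Suppose that
equality holds, and work in $\OO=\OO_{X,p}$. Then $\{1\}$ is full and
$\pp_1\subset J$. The elements $\theta_2,\theta_3$ form a system of
parameters of the Cohen--Macaulay ring $\OO/\pp_1$, hence a regular
sequence in it. Write any element of $\pp_1$ as
$c_1\theta_1+c_2\theta_2+c_3\theta_3$. Since $\theta_1\in\pp_1$, the
pair $(c_2,c_3)$ is a multiple of $(\theta_3,-\theta_2)$ modulo
$\pp_1$. This gives $\pp_1=(\theta_1)+(\theta_2,\theta_3)\pp_1$. By
Nakayama's lemma $\pp_1=(\theta_1)$, so $p$ is removable.

Finally, assume that (iii) fails. We shall trivialize $f$ near $b$ by a
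vector field. Let $\pi\colon\CC^3\to X$ be the morphism given by
$\CC[S]\subset\CC[x_1,x_2,x_3]$, and put $P=Z\cap f^{-1}(b)$. For each
$p\in P$, say $p\in T_\gamma$, there is $i\in I(p)$ such that
$\theta_i$ generates $\pp_i$ at $p$. This holds by assumption if
$\gamma$ is atypical, and by the proof of Lemma \ref{lem:cancel}
otherwise. So $\eta_p=\theta_i^{-1}x_i\partial_i$ is a derivation of
$\OO_{X,p}$ with $\eta_pf=1$. Moreover
\begin{equation}\label{eq:eta}
\eta_p=h\,x^a\partial_i,
\end{equation}
where $h\in\OO_{X,p}$ and $x^a$ is a Laurent monomial in the $x_j$ with
$j\notin I(p)$. Indeed, if $\gamma$ is not atypical, take
$h=1/\partial_if$ and $a=0$. If $p$ is removable, then $X^{\{i\}}$ is a
divisor, so $\Gamma^{\{i\}}$ is a facet. Adding to $e_i$ a large
lattice vector in the relative interior of $\Cone(\Gamma^{\{i\}})$, we
get $v\in S$ with $v_i=1$. Then take $h=x^v/\theta_i$ and $a=e_i-v$.

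Choose disjoint open neighborhoods $W_p\subset X_\gamma$ of the points
$p\in P$ on which $\eta_p$ and $h$ are regular. The $x_j$ with
$j\notin I(p)$ do not vanish on $\pi^{-1}(X_\gamma)$, so by
\eqref{eq:eta} the field $\eta_p$ is holomorphic on $\pi^{-1}(W_p)$.
Let $\rho_p$ be a smooth cut-off function on $X$, equal to $1$ near $p$
and with compact support in $W_p$. Let $\Delta$ be an open disc
centered at $b$ with $\overline\Delta\cap f(Z)\subset\{b\}$. On
$f^{-1}(\Delta)\subset\CC^3$ define the smooth vector field
\begin{equation}
\xi=\sum_{p\in P}\rho_p\eta_p+\Bigl(1-\sum_{p\in P}\rho_p\Bigr)
\sum_{j=1}^3\frac{\overline{\theta_j}}{|\theta|^2}\,x_j\partial_j ,
\end{equation}
where functions on $X$ are pulled back by $\pi$. It satisfies
$\xi f=1$. By Lemma \ref{lem:proper} with $t\notin\overline\Delta$, the
subset of $X$ where $f\in\overline\Delta$ and $|\theta|\leq c$ is
compact for small $c>0$. Hence $|\theta|$ is bounded away from zero on
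the support of the second term of $\xi$. It follows that
$|\xi x^v|\leq C_v(1+|x^v|)$ for each $v\in S$.

Let $x(s)$, $0\leq s<s_0<\infty$, be a solution of
$\dot x=\lambda\xi(x)$ with $\lambda\in\CC$. We claim that it is
bounded. By Gronwall's inequality each $x(s)^v$ is bounded and has
bounded derivative, so $\pi(x(s))$ converges to a point $q\in X$ as
$s\to s_0$. If $q$ lies in the support of no $\rho_p$, then eventually
$|\dot x_j|\leq C|x_j|$ for all $j$, and the claim follows. Otherwise
$\pi(x(s))$ eventually stays in a compact subset of a single $W_p$.
There $|\dot x_j|\leq C|x_j|$ for $j\neq i$. So these $x_j$ are
bounded, and those with $j\notin I(p)$ are also bounded away from zero.
By \eqref{eq:eta} we get $|\dot x_i|\leq C'(1+|x_i|)$, which proves the
claim.

Consequently a solution exists for as long as
$f(x(s))=f(x(0))+\lambda s$ remains in $\Delta$. The time-one flows of
$(t-b)\xi$, for $t\in\Delta$, give a diffeomorphism
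$f^{-1}(b)\times\Delta\simeq f^{-1}(\Delta)$ over $\Delta$. Thus
$b\notin B_f$, and (ii) implies (iii).
\end{proof}

\end{document}
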